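\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\sT}{\mathsf T}
\newcommand{\tN}{\widetilde N}
\newcommand{\Cd}{\mathcal C^{\rm dir}}
\newcommand{\Cr}{\mathcal C^{\rm rad}}
\allowdisplaybreaks

\title{Gaussian fluctuations of resolvent bilinear forms under elliptical distributions: arbitrary radii and optimal scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

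\begin{document}
\maketitle

\begin{abstract}
We prove a joint central limit theorem (CLT) for bilinear forms of the resolvent of a sample covariance matrix under an elliptical distribution. Its error bound holds for every dimension, sample size, population matrix, law of the radius and non-real spectral parameter. In the proportional regime it removes from the CLT of Yin and Zhou the moment and support conditions on the radius and the norm bound on the population matrix. In the bulk of the spectrum, the CLT holds at distance $\eta$ from the real axis exactly when $n\eta\to\infty$, and the fluctuation caused by the radius disappears as $\eta\to0$. As an application we obtain a Donsker theorem for the vector empirical spectral distribution with a general population matrix.
\end{abstract}

\noindent\textbf{MSC:} 60B20, 60F05, 62H15.\\
\textbf{Keywords:} sample covariance matrix; elliptical distribution; resolvent; mesoscopic CLT; eigenvector statistics.

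\section{Introduction and motivation}

Bilinear forms of the resolvent describe how the eigenvectors of a sample covariance matrix are placed relative to fixed directions. Their fluctuations are well studied when the data are linear images of vectors with independent entries. Silverstein \cite{Sil} obtained a Brownian bridge limit for an identity population matrix and special directions. Bai, Miao and Pan \cite{BMP} and Pan and Zhou \cite{PZ} treated analytic test functions. Yang \cite{Yang} reached mesoscopic scales and test functions with H\"older continuous derivatives, under boundedness and regularity assumptions on the population matrix. See \cite{LLW} for recent work on weighted traces.

A centered elliptical vector has the form
\[
\rho\,\Sigma^{1/2}u,
\]
where $u$ is uniform on the unit sphere of $\R^p$ and the radius $\rho\ge0$ is independent of $u$. For such data Yin and Zhou \cite{YZ} proved a joint CLT for bilinear forms of the resolvent and found a phase transition governed by the variance of $\rho^2$. Their theorem is our starting point. It requires $\E\rho^4<\infty$, a limit law of bounded support for the normalized $\rho^2$, a bounded $\|\Sigma\|$, a ratio $p/n$ tending to a positive constant, and a spectral parameter that stays away from the spectrum. The support condition excludes every multivariate $t$ distribution with a fixed number of degrees of freedom.

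Later work does not cover these cases. The CLTs in \cite{WYH} need no moments, but concern the spatial-sign matrix, from which the radius has been divided out. The anisotropic local laws \cite{KY,MM,WQ} bound the fluctuations near the spectrum up to a factor $n^\varepsilon$, for bounded and regular populations, without identifying their law. The dimension-free estimates in \cite{CM,Cheng} are first order results.

Our contributions are the following.
\begin{itemize}
\item[1.] We give Gaussian approximations, for fixed and for random radii, whose errors are bounded by explicit deterministic quantities. They assume nothing about $p/n$, the spectrum of $\Sigma$ or the radii (Theorems \ref{fixed} and \ref{random}).
\item[2.] We deduce the CLT of \cite{YZ} without its moment, support and norm conditions, and correct a factor in its covariance (Theorem \ref{macro} and Remark \ref{corr}).
\item[3.] In the bulk we prove the CLT at every scale $\eta\gg1/n$, with no logarithmic loss, and show that this range cannot be enlarged (Theorem \ref{meso}).
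\item[4.] We prove weak convergence, in the uniform norm, of the vector empirical spectral distribution process (Theorem \ref{donsker}). Thus indicator functions are admissible test functions. To our knowledge this is new for general $\Sigma$ even for Gaussian data.
\end{itemize}

The proof passes from the deterministic equivalent to the resolvent by inserting one observation at a time. Such an interpolation was used by Cheng and Montanari \cite{CM} on the negative real axis, and it is a discrete relative of the method of characteristics \cite{vSW}. We run it at complex points close to the spectrum and follow products of two resolvents along it. No local law is used as an input.

Section 2 states the main results, Section 3 gives the application, and Section 4 lists what remains open. The proofs are in the appendix.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $\|\xi\|_\ell=(\E|\xi|^\ell)^{1/\ell}$. For matrices, $O(\cdot)$ refers to the spectral norm. The relation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means $A\lesssim B\lesssim A$. The open upper and lower half-planes are $\C^\pm$.

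\section{Prior definitions and main results}

\subsection{Definitions and model assumptions}

We study
\[
S=\frac1n\sum_{j=1}^n\tau_j\,\Sigma^{1/2}x_jx_j^T\Sigma^{1/2},\qquad G(z)=(S-zI)^{-1}.
\]
\begin{description}
\item[\rm\emph{Assumption (a) [Elliptical model]:}] $\Sigma$ is a non-random positive definite $p\times p$ matrix, the $x_j/\sqrt p$ are i.i.d.\ uniform on the unit sphere, and the $\tau_j\ge0$ are independent of them.
\end{description}
Here $\tau_j$ is the squared radius divided by any deterministic constant. The choice in \cite{YZ} is $\tau_j=\rho_j^2/(\E\rho_j^4)^{1/2}$. Gaussian data correspond to $\tau_j\sim\chi^2_p/p$.

Assumption (a) is always in force. The next three are used only to state limit theorems.
\begin{description}
\item[\rm\emph{Assumption (b) [Weak limits]:}] The $\tau_j$ are i.i.d.\ with law $H_{2n}$. The empirical spectral distribution $H_{1n}$ of $\Sigma=\Sigma_n$ and the law $H_{2n}$ converge weakly to probability measures $H_1,H_2$ on $[0,\infty)$, neither concentrated at $0$.
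\item[\rm\emph{Assumption (c) [Proportional growth]:}] $c_n=p/n\to c\in(0,\infty)$.
\item[\rm\emph{Assumption (d) [Directions]:}] $v_1,\dots,v_\nu$ are non-random unit vectors, and $v_i^Tf(\Sigma_n)v_j$ converges for all $i,j$ and all continuous $f$ on $[0,\infty)$ that vanish at infinity.
\end{description}
Assumption (d) always holds along a subsequence. No moments and no bounds on the supports are required.

\subsection{First order limit: the deterministic equivalent}

Let $H$ be a probability measure on $[0,\infty)$ that is not concentrated at $0$. For $z\in\C^+$ consider
\begin{equation}\label{system}
\Pi=(b\Sigma-zI)^{-1},\qquad g=\frac1n\tr\Sigma\Pi,\qquad b=\int b_\tau\,dH(\tau),\qquad b_\tau=\frac{\tau}{1+\tau g}.
\end{equation}
In the notation of \cite{YZ}, $g=g_1$ and $b=-zg_2$. The \emph{limiting system} is obtained by taking $H=H_2$ and replacing $n^{-1}\tr f(\Sigma)$ by $c\int f\,dH_1$.

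We use the following facts, valid for both systems \cite[Propositions 1.1, 1.2, Theorem 3.1, Lemma 3.4]{CH}. There is a solution $(g,b)\in\C^+\times\C^-$ that is holomorphic in $z\in\C^+$. The function $m=p^{-1}\tr\Pi$ is the Stieltjes transform of a probability measure $F$ on $[0,\infty)$. The functions $m$ and $g$ have limits at every $E>0$, the measure $F$ has the continuous density $\pi^{-1}\Im m(E)$ on $(0,\infty)$, and $\Im m(E)>0$ if and only if $\Im g(E)>0$. We extend all functions to $\C^-$ by conjugation.

Each eigenvalue of $\Pi$ maps $\C^+$ to $\C^+$ and is bounded by $1/\Im z$, and their average is $m$. Hence, for a unit vector $v$, $v^T\Pi v$ is the Stieltjes transform of a probability measure $F_v\le pF$.

For non-real $z_1,z_2$ and $v,w\in\R^p$ put
\begin{gather*}
a(z_1,z_2)=\int b_\tau(z_1)b_\tau(z_2)\,dH,\qquad r_{vw}(z_1,z_2)=v^T\Pi(z_1)\Sigma\Pi(z_2)w,\\
q(z_1,z_2)=\frac1n\tr\Sigma^2\Pi(z_1)\Pi(z_2),\qquad \tilde q(z_1,z_2)=\frac1n\tr\Sigma\Pi(z_1)\Pi(z_2),\qquad D=1-aq .
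\end{gather*}
Subtracting \eqref{system} at two points gives
\begin{equation}\label{ward}
b(z_1)-b(z_2)=-(g(z_1)-g(z_2))\,a,\qquad (g(z_1)-g(z_2))\,D=(z_1-z_2)\,\tilde q .
\end{equation}
Throughout, $z=E+\ii\eta$, $y=\Im g(z)$ and $\beta=-\Im b(z)$. By \eqref{ward},
\[
\beta=y\,a(z,\bar z),\qquad yD(z,\bar z)=\eta\,\tilde q(z,\bar z)>0 .
\]
The Cauchy--Schwarz inequality then gives $|aq|<1$, and so $\Re D>0$, at every pair of points.

\subsection{Bilinear forms for the resolvent}

Our object is $Z_{vw}(z)=v^T(G(z)-\Pi(z))w$. Its covariance has a part due to the directions and a part due to the radii:
\begin{align*}
\Cd_{vw,v'w'}(z_1,z_2)&=\frac aD\,\big(r_{vv'}r_{ww'}+r_{vw'}r_{wv'}\big)(z_1,z_2),\\
\Cr_{vw,v'w'}(z_1,z_2)&=\frac{a(z_1,z_2)-b(z_1)b(z_2)}{D(z_1,z_1)D(z_2,z_2)}\,r_{vw}(z_1,z_1)\,r_{v'w'}(z_2,z_2).
\end{align*}
A \emph{Gaussian field with covariance $\mathcal C$} is a centered complex Gaussian family $\mathcal G$ such that $\mathcal G_{vw}(\bar\zeta)=\overline{\mathcal G_{vw}(\zeta)}$ and $\E\,\mathcal G_{vw}(z_1)\mathcal G_{v'w'}(z_2)=\mathcal C_{vw,v'w'}(z_1,z_2)$. The scales at $z$ are
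\[
\sigma_{vw}^2=\frac{(a\,r_{vv}r_{ww})(z,\bar z)}{nD(z,\bar z)},\qquad
\varsigma_{vw}^2=\sigma_{vw}^2+\frac{(a\,r_{vv}r_{ww})(z,\bar z)}{n|D(z,z)|^2}.
\]
Note that $\sigma_{vw}^2\le n^{-1}\Cd_{vw,vw}(z,\bar z)\le2\sigma_{vw}^2$. The errors are controlled by
\[
N=\frac{ny^2D(z,\bar z)}{q(z,\bar z)},\quad
N'=\frac{\sum_j|b_{\tau_j}(z)|^2}{\max_j|b_{\tau_j}(z)|^2},\quad
N''=ny\beta|D(z,z)|^2,\quad
L=\log\frac{2e}{|D(z,z)|}\ge1 .
\]
We have $N\ge n\eta y/\|\Sigma\|$, with equality for $\Sigma=I$. So $N$ plays the role of the number of eigenvalues seen from $z$, while $N'$ is an effective sample size.

Fix an integer $\nu$ and a compact set $\mathcal K\subset\C^+$. For $\alpha\le\nu$ take points $z_\alpha\in E+\eta\mathcal K$ and non-zero vectors $v_\alpha,w_\alpha$. Given scales $s$ and a Gaussian field $\mathcal G$ with covariance $\mathcal C/n$, let
\[
\mathcal E(\mathcal C,s)=\sup_\varphi\bigg|\E\varphi\bigg(\Big(\frac{Z_{v_\alpha w_\alpha}(z_\alpha)}{s_{v_\alpha w_\alpha}}\Big)_{\alpha\le\nu}\bigg)-\E\varphi\bigg(\Big(\frac{\mathcal G_{v_\alpha w_\alpha}(z_\alpha)}{s_{v_\alpha w_\alpha}}\Big)_{\alpha\le\nu}\bigg)\bigg|.
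\]
The supremum is over $\varphi:\R^{2\nu}\to\R$ whose derivatives of orders $0$ to $3$ are bounded by one. In the next two theorems \emph{the constants depend only on $\nu$, $\mathcal K$ and $\ell$}.

\begin{thm}[Fixed radii]\label{fixed}
Let $\tau_1,\dots,\tau_n$ be non-random and not all zero, and let $H$ be their empirical distribution. Then for all $n$, $p$, $\Sigma$ and $z\in\C^+$,
\[
\mathcal E(\Cd,\sigma)\le C\big(LN^{-1/4}+N'^{-1/2}\big).
\]
Moreover, for each $\ell\ge2$ there is an event $\Omega$ such that $\PP(\Omega^c)\le C(L^4/N)^\ell$ and $\|1_\Omega Z_{vw}(z)\|_\ell\le C\sigma_{vw}$ for all $v,w$.
\end{thm}

\begin{thm}[Random radii]\label{random}
Let the $\tau_j$ be i.i.d.\ with any law $H$ not concentrated at $0$. Then for all $n$, $p$, $\Sigma$ and $z\in\C^+$,
\[
\mathcal E(\Cd+\Cr,\varsigma)\le C\big(LN^{-1/4}+N''^{-1/2}\big).
\]
Moreover, for each $\ell\ge2$ there is an event $\Omega$ such that $\PP(\Omega^c)\le C(L^4/N+1/N'')^\ell$ and $\|1_\Omega Z_{vw}(z)\|_\ell\le C\varsigma_{vw}$ for all $v,w$.
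\end{thm}

Under Assumptions (b) and (c), and for $|z|$ bounded away from $0$ and $\infty$, Lemma \ref{annulus} gives
\begin{equation}\label{sizes}
N\asymp n\eta y,\qquad N''\gtrsim n(\eta+y^3)^2,\qquad L\lesssim\log(2+1/y),\qquad \eta\lesssim y\lesssim1 .
\end{equation}
So Theorem \ref{random} is effective at every $E\ne0$, including edges, cusps and outliers, once $\eta\gg n^{-1/2}\log^2n$. At a square-root edge, where $y\asymp\sqrt\eta$, Theorem \ref{fixed} is effective for $\eta\gg n^{-2/3}\log^{8/3}n$.

We now assume (b)--(d). Objects built from $(\Sigma_n,H_{2n})$ carry a subscript $n$, and $Z$ is centered at $\Pi_n$. Objects without a subscript belong to the limiting system, with $r_{v_iv_j}=\lim_n r_{n,v_iv_j}$.

Let $\mathcal O\subset\R$ be an open set such that, for each compact $I\subset\mathcal O$, we have $F_n(I)=0$ for large $n$ and the probability that $S$ has an eigenvalue in $I$ tends to zero. One may always take $\mathcal O=(-\infty,0)$. Put $\mathcal Z=(\C\setminus\R)\cup\mathcal O$.

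\begin{thm}[Global scale]\label{macro}
Under Assumptions (a)--(d), the processes $M_{n,ij}=\sqrt p\,Z_{v_iv_j}$ converge jointly in distribution, uniformly on compact subsets of $\mathcal Z$, to a holomorphic Gaussian field $(M_{ij})$ with covariance $c\,(\Cd+\Cr)$. At real points the covariance is defined by continuity.
\end{thm}

\begin{rem}\label{corr}
The term $c\,\Cd$ equals the two $h_1$ terms of \cite[Theorem 2.3]{YZ}. The $h_2$ term printed in the December 2023 version of that paper equals $c\,\Cr$ times $\kappa(z_1)\kappa(z_2)$, where $\kappa=b^{-1}\int\tau(1+\tau g)^{-2}dH_2$. The extra factor enters in their evaluation of $\mathcal I_3$, where $\E\,\xi_1^2\psi_1^2$ is replaced by $-zg_2=\E\,\xi_1^2\psi_1$. It has no effect when $H_2$ is a point mass, since then $\Cr=0$.
\end{rem}

Let $\mathcal B=\{E>0:\Im m(E)>0\}$ be the \emph{bulk}. It is open and carries all the mass of $F$ outside the origin.

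\begin{thm}[Mesoscopic scales]\label{meso}
Assume (a)--(d). Let $E\in\mathcal B$ and $\eta_n\downarrow0$, and set
\[
W_{n,ij}(\omega)=\sqrt{p\eta_n}\,Z_{v_iv_j}(E+\eta_n\omega),\quad\omega\in\C^+,\qquad
\mu_{ij}=\lim_n\Im v_i^T\Pi_n(E+\ii\eta_n)v_j .
\]
If $n\eta_n\to\infty$, the finite-dimensional distributions of $(W_{n,ij})$ converge to those of a centered complex Gaussian family with $\E\,W_{ij}(\omega_1)W_{kl}(\omega_2)=0$ and
\[
\E\,W_{ij}(\omega_1)\overline{W_{kl}(\omega_2)}=\frac{2\ii}{\omega_1-\bar\omega_2}\cdot\frac{\mu_{ik}\mu_{jl}+\mu_{il}\mu_{jk}}{\Im m(E)} .
\]
If $\mu_{11}>0$, the condition $n\eta_n\to\infty$ is also necessary for this convergence.
\end{thm}

The phase transition of \cite{YZ} is therefore confined, in the bulk, to the global scale. On smaller scales the radius enters only through the local densities $\mu_{ij}$ and $\Im m(E)$, however heavy its tail.

\section{Statistical application: functional CLT for eigenvector statistics}

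For the unit vector $v=v_1$, the vector empirical spectral distribution is $F_v^S(x)=v^T1_{[0,x]}(S)v$. Consider the process
\[
\mathbb G_n(x)=\sqrt p\,\big(F_v^S(x)-F_{n,v}([0,x])\big).
\]
In \cite{YZ} it is studied only through its integrals against analytic functions. For data with independent components its supremum is known to be $O(n^\varepsilon)$ \cite{XYY}. We show that the process itself converges.

\begin{thm}\label{donsker}
Assume (a)--(d). Let $I\subset(0,\infty)$ be compact, and suppose that for some complex neighborhood $U$ of $I$,
\begin{equation}\label{R}
\limsup_{n\to\infty}\ \sup_{z\in U\cap\C^+}r_{n,vv}(z,\bar z)<\infty .
\end{equation}
Then $\mathbb G_n$ converges weakly in $\ell^\infty(I)$ to the continuous centered Gaussian process
\[
\mathbb G(x)=\lim_{\eta\downarrow0}\frac1\pi\Im\int_{-1}^{x+\ii\eta}M_{11}(z)\,dz,
\]
where the path runs through $\C^+$. Condition \eqref{R} holds in each of the following cases.
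\begin{description}
\item[I:] $I\subset\mathcal B$, and $v$ is arbitrary.
\item[II:] $I$ is arbitrary, and $v^Tf(\Sigma_n)v\le Cp^{-1}\tr f(\Sigma_n)$ for all $f\ge0$.
\end{description}
\end{thm}

Case II allows edges, cusps and gaps inside $I$. It covers every $v$ when all eigenvalues of $\Sigma_n$ have multiplicity of order $p$. It also covers every $\Sigma_n$ when the coordinates of $v$ in an eigenbasis are $O(p^{-1/2})$.

Some condition is needed outside the bulk. For Gaussian data with a supercritical spike in the direction $v$, the function $F_v^S$ has a jump of order one at the outlier \cite{Paul}, while $F_{n,v}$ has no atom there. If $I$ is a neighborhood of the limit of the outlier, $\sup_I|\mathbb G_n|$ is then of order $\sqrt p$.

\section{Concluding discussion}

The CLT for resolvent bilinear forms of elliptical data needs no condition on the tail of the radius or on the norm of the population matrix, and in the bulk its range of validity is exactly $n\eta\to\infty$. We have not settled the following points. We do not claim that the rate $N^{-1/4}$ is sharp. We do not know whether the factor $L$, which is bounded in the bulk and logarithmic at an edge, can be removed. At an edge and below the scale $n^{-1/2}$ we obtain a CLT only conditionally on the radii. Finally, Theorem \ref{donsker} does not give uniformity as $x\to0$ or $x\to\infty$.

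\appendix
\section{Proof of the main theorems}

\subsection{Some definitions and preliminary results}\label{prelim}

We use the Schwarz--Pick lemma in the following form.

\medskip\noindent(SP) \emph{Let $f$ be a holomorphic map from a half-plane into a half-plane $\mathbb H$ with $0\in\partial\mathbb H$, and let $\zeta,\zeta'$ be at hyperbolic distance $\varrho\le C$. Then $|f(\zeta)-f(\zeta')|\lesssim\varrho\operatorname{dist}(f(\zeta),\partial\mathbb H)$. Both $|f|$ and $\operatorname{dist}(f,\partial\mathbb H)$ take comparable values at the two points.}
\medskip

Let $\mathcal S$ consist of $z,z_1,\dots,z_\nu$ and their conjugates. Call two points of $\mathcal S$ \emph{alike} if they lie in the same half-plane and \emph{opposite} otherwise. Apply (SP) to $g$, $b$, $\tau^{-1}+g$, the eigenvalues of $\Pi$, and $D$ in each variable. For $\zeta,\zeta'\in\mathcal S$ this gives
\[
|\Im g(\zeta)|\asymp y,\qquad |\Im b(\zeta)|\asymp\beta,\qquad |b_\tau(\zeta)|\asymp|b_\tau(z)|,\qquad \|\Pi(\zeta)A\|_F\asymp\|\Pi(z)A\|_F
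\]
for every matrix $A$. It also gives $|D(\zeta,\zeta')|\asymp|D(z,z)|$ for alike points and $|D(\zeta,\zeta')|\asymp D(z,\bar z)$ for opposite points. In particular, the parameters and scales at $z_\alpha$ are comparable with those at $z$.

\subsection{Proof of Theorem \ref{fixed}}

We may assume that $N\ge L^4$ and that $N$ exceeds a large constant, since otherwise there is nothing to prove. Replacing $(\tau_j,\Sigma)$ by $(y\tau_j,\Sigma/y)$ changes nothing in the statement, so we assume $y=1$.

\subsubsection{The interpolation}

Put $K=n\Sigma^{-1}$, $b_j=b_{\tau_j}$ and
\[
R_k(\zeta)=\Big(\sum_{j\le k}\tau_jx_jx_j^T+\sum_{j>k}b_j(\zeta)I-\zeta K\Big)^{-1},\qquad0\le k\le n .
\]
These matrices are complex symmetric, $K^{1/2}R_0K^{1/2}=\Pi$, $K^{1/2}R_nK^{1/2}=G$ and $\tr R_0=g$. For $\zeta,\zeta'\in\mathcal S$ let
\begin{gather*}
\delta_k=\tr R_k(\zeta)-g(\zeta),\qquad Q_k=\tr R_k(\zeta)R_k(\zeta'),\\
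D_k=1-Q_0\sum_{j\le k}b_j(\zeta)b_j(\zeta'),\qquad Q_k^\circ=Q_0/D_k,\qquad U_k=Q_k-Q_k^\circ .
\end{gather*}
Thus $Q_0=q/n$ and $D_n=D$. Time is measured by
\[
\theta_k=|b_k(z)|^2\le1,\qquad N_k=N+\sum_{j>k}\theta_j,\qquad \tN_k=N_k+|D(z,z)|N_0,\qquad \epsilon_k=\frac1{N_k-N+\sqrt N}.
\]
The definition of $N$ gives $Q_0(z,\bar z)=1/N_0$ and $D_k(z,\bar z)=N_k/N_0$. Also $1=y\le\sqrt p\,\|R_0(z)\|_F$, so $p\ge N_0\ge N$.

We have $|D_k(z,z)|\ge N_k/N_0$ and $|D_k(z,z)-D(z,z)|\le N_k/N_0$. Since $\Re D_k>0$ at all pairs of points, (SP) yields
\begin{equation}\label{Dk}
|D_k|\asymp\tN_k/N_0\ \text{ (alike)},\qquad |D_k|\asymp N_k/N_0\ \text{ (opposite)},\qquad |Q_k^\circ|\lesssim1/N_k .
\end{equation}

Call $k$ \emph{late} if $N_k<2N$ and \emph{early} otherwise. We have $N_k^{-1}\le\epsilon_k\le N_k^{-1/2}$ for all $k$, and $\epsilon_k\le2/N_k$ for early $k$. Consecutive values of $N_k$, and of $\epsilon_k$, are comparable. Comparison with integrals gives, for $s>1$,
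\begin{equation}\label{sums}
\sum_{j\le k}\theta_jN_j^{-s}\lesssim N_k^{1-s},\qquad \sum_{j\le k}\theta_j\epsilon_j^s\lesssim\epsilon_k^{s-1},\qquad \sum_{j\text{ late}}\theta_j\epsilon_j\lesssim\log N .
\end{equation}
Since $|D(z,z)|N_0\le\tN_k$, we have $\log(N_0/N_k)\le L+\tN_k/N_k$. Hence, for $s\ge1$,
\begin{equation}\label{logsum}
\sum_{j\le k}\frac{\theta_j}{N_j}\Big(\frac{\tN_j}{N_j}\Big)^s\lesssim\log\frac{N_0}{N_k}+\Big(\frac{\tN_k}{N_k}\Big)^s\lesssim L\Big(\frac{\tN_k}{N_k}\Big)^s .
\end{equation}

\subsubsection{One step}

At step $k$ write $P=R_{k-1}(\zeta)$, $\fb=b_k(\zeta)$, $x=x_k$ and $\delta=\delta_{k-1}(\zeta)$. In this step, primes denote the same objects at $\zeta'$. Let $J=(I-\fb P)^{-1}$ and $\gamma=x^TPJx-g(\zeta)$. Since $R_k^{-1}=P^{-1}-\fb I+\tau_kxx^T$, the Sherman--Morrison formula gives
\begin{equation}\label{update}
R_k(\zeta)=P+PTP,\qquad T=\fb J-\fc\,Jxx^TJ,\qquad \fc=\frac{\fb}{1+\fb\gamma}.
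\end{equation}
Consequently
\[
R_k(\zeta)R_k(\zeta')=PP'+P\Theta P',\qquad \Theta=TP+P'T'+TPP'T' .
\]

Let $\sT$ be the first $k\ge1$ at which one of the inequalities
\begin{equation}\label{stop}
|\fb\gamma|\le\tfrac12,\qquad |\delta_k|\le N_k^{-1/2},\qquad |U_k|\le N_k^{-9/8}
\end{equation}
fails for some points of $\mathcal S$, with $\sT=\infty$ if none fails. If $|\fb\gamma|>1/2$ at step $\sT$, we \emph{truncate}: we set $\fc=\fb$ and redefine $R_\sT(\zeta)$ by \eqref{update}.

The event $\{k\le\sT\}$ is determined by $x_1,\dots,x_{k-1}$. On it,
\begin{equation}\label{apriori}
\|P\|_F^2\lesssim1/N_k,\qquad \|P\|\lesssim\epsilon_k,\qquad \|J-I\|\lesssim|\fb|\epsilon_k,\qquad |\delta|\le N_k^{-1/2}.
\end{equation}
The first bound holds because $\|P\|_F^2=Q_{k-1}(\zeta,\bar\zeta)$. The identity $\Im b_j=-|b_j|^2\Im g$ gives $\|P\|\lesssim(N_{k-1}-N)^{-1}$. Together with $\|P\|\le\|P\|_F\lesssim N^{-1/2}$ this proves the second bound, and the third follows. This is why no bound on $\|\Sigma\|$ is needed.

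\begin{lem}\label{onestep}
Condition on $x_1,\dots,x_{k-1}$ and assume $k\le\sT$. Write $\theta=\theta_k$, $\epsilon=\epsilon_k$ and, for a fixed matrix $B$, $[B]=\|B\|_F+N_k^{-1/2}\|B\|_*$. Then $\|\gamma\|_\ell\lesssim N_k^{-1/2}$, and
\begin{enumerate}
\item[(i)] $\E T=\fb^2\delta I+O(\theta\epsilon)$;
\item[(ii)] $\|\tr TB+\fb(x^TBx-\tr B)\|_\ell\lesssim\sqrt{\theta/N_k}\,\|B\|_*$, and hence $\|\tr TB\|_\ell\lesssim\sqrt\theta\,[B]$;
\item[(iii)] $\E\Theta=\fb\fb'Q_{k-1}I+O\big(\theta\epsilon(|\delta|+|\delta'|+\epsilon)\big)$;
\item[(iv)] $\|\tr\Theta B-\E\tr\Theta B\|_\ell\lesssim\sqrt\theta\,\epsilon\,[B]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma \ref{quad}, \eqref{apriori} and $|\fb|^2\asymp\theta\le1$ throughout. From
\[
\gamma=\delta+\fb\tr PJP+(x^TPJx-\tr PJ)
\]
we get $\|\gamma\|_\ell\lesssim N_k^{-1/2}$ and $\E\gamma xx^T=\delta I+O(\epsilon)$. With or without truncation,
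\[
|\fc|\le2|\fb|,\qquad |\fc-\fb|\le2|\fb|^2|\gamma|,\qquad |\fc-\fb+\fb^2\gamma|\le2|\fb|^3|\gamma|^2 .
\]
Therefore
\begin{equation}\label{cxx}
\E\,\fc\,xx^T=(\fb-\fb^2\delta)I+O(\theta\epsilon),\qquad
\E\,\fc\fc'xx^T=\fb\fb'I+O\big(\theta(|\delta|+|\delta'|+\epsilon)\big).
\end{equation}
The first formula and $\fb(J-J^2)=O(\theta\epsilon)$ give (i). The quantity in (ii) equals
\[
\fb\tr(J-I)B-(\fc-\fb)x^TJBJx-\fb\,x^T(JBJ-B)x,
\]
and each term obeys the stated bound.

By (i) and (ii), the terms $TP$ and $P'T'$ of $\Theta$ contribute only errors of the sizes allowed in (iii) and (iv). For the last term put $\Xi=JPP'J'$ and $\psi=\fc\fc'x^T\Xi x$. Then
\begin{equation}\label{four}
TPP'T'=\fb\fb'\Xi-\fc\fb'Jxx^T\Xi-\fb\fc'\Xi xx^TJ'+\psi\,Jxx^TJ',
\end{equation}
where
\[
\|\Xi\|\lesssim\epsilon^2,\qquad \|\Xi\|_F\lesssim\epsilon N_k^{-1/2},\qquad \|\Xi\|_*\lesssim N_k^{-1},\qquad \tr\Xi=Q_{k-1}+O(\epsilon/N_k).
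\]
The first three terms of \eqref{four} have expectation $O(\theta\epsilon^2)$. With $\xi=x^T\Xi x-\tr\Xi$,
\[
\psi=\fc\fc'\tr\Xi+\fb\fb'\xi+(\fc\fc'-\fb\fb')\xi .
\]
Multiply by $xx^T$ and take expectations. The first part is given by \eqref{cxx}, the second is $O(\theta\epsilon^2)$, and the third is $O(\theta\epsilon/N_k)$. As $1/N_k\le\epsilon$, (iii) follows.

For (iv), take the trace of \eqref{four} against $B$. The first term is constant. The next two have $L^\ell$ norm $\lesssim\theta\|\Xi\|_F\|B\|_F$. Since $\|\psi-\fb\fb'\tr\Xi\|_\ell\lesssim\theta\epsilon N_k^{-1/2}$, the fourth differs from the constant $\fb\fb'\tr\Xi\,\tr J'BJ$ by $O(\theta\epsilon N_k^{-1/2}\|B\|_*+\theta N_k^{-1}\|B\|_F)$ in $L^\ell$.
\end{proof}

\subsubsection{Control along the interpolation}

All recursions below hold for $k\le\sT$, and their terms are set to zero for $k>\sT$. The letter $\xi_k$ denotes a martingale difference and $d_k$ a drift term. Since $D_k=D_{k-1}(1-\fb\fb'Q_{k-1}^\circ)$,
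\begin{equation}\label{lambda}
D_k(1+\fb\fb'Q_{k-1})=D_{k-1}(1+\lambda_k),\qquad \lambda_k=\fb\fb'U_{k-1}+O(\theta_k/N_k^2).
\end{equation}
By \eqref{stop} and \eqref{sums}, $|\lambda_k|\lesssim\theta_kN_k^{-9/8}$, and these bounds sum to $O(N^{-1/8})$. So Lemma \ref{gron} applies to recursions with this coefficient.

\medskip\noindent\emph{Step 1: the trace.} Lemma \ref{onestep}(i),(ii) with $B=P^2$ gives
\[
\delta_k=(1+\fb^2Q_{k-1}(\zeta,\zeta))\delta_{k-1}+d_k+\xi_k,\qquad |d_k|\lesssim\frac{\theta_k\epsilon_k}{N_k},\qquad \|\xi_k\|_\ell\lesssim\epsilon_k\sqrt{\theta_k/N_k}.
\]
Apply Lemma \ref{gron} to $N_0D_k(\zeta,\zeta)\delta_k$. By \eqref{logsum}, the early indices contribute at most a constant times
\[
\sum_{j\le k}\frac{\theta_j\tN_j}{N_j^2}+\Big(\sum_{j\le k}\frac{\theta_j\tN_j^2}{N_j^3}\Big)^{1/2}\lesssim\frac{L\tN_k}{N_k}.
\]
Late indices occur only if $k$ is late. By \eqref{sums} they contribute $O(\tN_k(N^{-1}\log N+N^{-3/4}))$. As $L\le N^{1/4}$,
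\begin{equation}\label{delta}
\Big\|\max_{j\le k\wedge\sT}\tN_j|\delta_j|\Big\|_\ell\lesssim\tN_k\Big(\frac L{N_k}+1_{\{k\text{ late}\}}N^{-3/4}\Big)\lesssim\tN_kN_k^{-3/4}.
\end{equation}

\medskip\noindent\emph{Step 2: $Q_k$ at alike points.} Use Lemma \ref{onestep}(iii),(iv) with $B=P'P$, and $Q_k^\circ=Q_{k-1}^\circ+\fb\fb'(Q_{k-1}^\circ)^2+O(\theta_k/N_k^3)$. We get
\begin{gather*}
U_k=\big(1+\fb\fb'(Q_{k-1}+Q_{k-1}^\circ)\big)U_{k-1}+d_k+\xi_k,\\
|d_k|\lesssim\frac{\theta_k\epsilon_k}{N_k}(|\delta|+|\delta'|+\epsilon_k),\qquad \|\xi_k\|_\ell\lesssim\epsilon_k^2\sqrt{\theta_k/N_k}.
\end{gather*}
As in \eqref{lambda}, the recursion for $N_0^2D_k^2U_k$ has coefficient $1+O(\theta_kN_k^{-9/8})$. Apply Lemma \ref{gron} and insert \eqref{delta}. The early indices contribute at most a constant times
\[
L\sum_{j\le k}\frac{\theta_j\tN_j^2}{N_j^3}+\Big(\sum_{j\le k}\frac{\theta_j\tN_j^4}{N_j^5}\Big)^{1/2}\lesssim\frac{L^2\tN_k^2}{N_k^2}.
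\]
The late ones contribute $O(\tN_k^2(N^{-7/4}\log N+N^{-3/2}+N^{-5/4}))$. Hence
\begin{equation}\label{alike}
\Big\|\max_{j\le k\wedge\sT}\tN_j^2|U_j|\Big\|_\ell\lesssim\tN_k^2N_k^{-5/4}.
\end{equation}

\medskip\noindent\emph{Step 3: general products.} For non-random real matrices $A,A'$ of the same size, with $p$ rows, let
\[
X_k=\tr A^TR_k(\zeta)R_k(\zeta')A',\qquad \chi(A)=N_0^{1/2}\|R_0(z)A\|_F .
\]
Apply Lemma \ref{onestep}(iii),(iv) with $B=P'A'A^TP$, and use $\epsilon_k|\delta|\le\epsilon_kN_k^{-1/2}\le\epsilon_k^{3/2}$. With $\Lambda_k=\|PA\|_F\|P'A'\|_F1_{\{k\le\sT\}}$ we get
\begin{equation}\label{Xrec}
X_k=(1+\fb\fb'Q_{k-1})X_{k-1}+d_k+\xi_k,\qquad |d_k|\lesssim\theta_k\epsilon_k^{3/2}\Lambda_k,\qquad \|\xi_k\|_\ell\lesssim\sqrt{\theta_k}\,\epsilon_k\|\Lambda_k\|_\ell .
\end{equation}
By \eqref{sums},
\begin{equation}\label{quarter}
\sum_{j\le k}\theta_j\epsilon_j^{3/2}+\Big(\sum_{j\le k}\theta_j\epsilon_j^2\Big)^{1/2}\lesssim N_k^{-1/4}.
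\end{equation}

First take $\zeta'=\bar\zeta$ and $A'=A$, so that $\Lambda_k\le X_{k-1}$. For $V=\max_{k\le n\wedge\sT}D_kX_k$, Lemma \ref{gron} gives $\|V\|_\ell\le2X_0+CN^{-1/4}\|V\|_\ell$. For fixed $n$ the variable $V$ is bounded, so $\|V\|_\ell\lesssim X_0$. By \eqref{Dk} and the Cauchy--Schwarz inequality, in the general case
\begin{equation}\label{Lambda}
\|\Lambda_k\|_\ell\lesssim\chi(A)\chi(A')/N_k .
\end{equation}

\medskip\noindent\emph{Step 4: $Q_k$ at opposite points.} Repeating Step 2 here would lose a factor $\log(N_0/N)$, which is unbounded in the bulk. We use the resolvent identity instead.

Let $X_k^K$ be $X_k$ for $A=A'=K^{1/2}$, and note that $Q_k$ is $X_k$ for $A=A'=I$. We have $X_0^K=\tilde q$, $\chi(I)=1$ and, by \eqref{ward}, $\chi(K^{1/2})^2=N/\eta$. The combination
\[
Y_k=Q_0X_k^K-X_0^KQ_k
\]
vanishes at $k=0$. It satisfies \eqref{Xrec} with $\Lambda_k$ replaced by a variable of $L^\ell$ norm $\lesssim N/(\eta N_0N_k)$, by \eqref{Lambda}. Lemma \ref{gron} and \eqref{quarter} give
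\begin{equation}\label{Y}
\Big\|\max_{j\le k\wedge\sT}|D_jY_j|\Big\|_\ell\lesssim\frac{N}{\eta N_0^2}\,N_k^{-1/4}.
\end{equation}

Put $\fg=g(\zeta)-g(\zeta')$, so that $|\fg|\gtrsim1$ and $b_j(\zeta)-b_j(\zeta')=-\fg\,b_j(\zeta)b_j(\zeta')$. If step $k\le\sT$ is not truncated, the resolvent identity reads
\[
\fg+\delta_k(\zeta)-\delta_k(\zeta')=(\zeta-\zeta')X_k^K+\fg\,Q_k\sum_{j>k}b_j(\zeta)b_j(\zeta').
\]
Multiply by $Q_0$ and use $(\zeta-\zeta')X_0^K=\fg D_n$ from \eqref{ward}. The right side becomes $(\zeta-\zeta')Y_k+\fg D_kQ_k$. Thus
\begin{equation}\label{opposite}
U_k=\frac{Q_0(\delta_k(\zeta)-\delta_k(\zeta'))-(\zeta-\zeta')Y_k}{\fg D_k}.
\end{equation}

\medskip\noindent\emph{Step 5: stopping is unlikely.} On the block $\mathcal I_l=\{k:2^lN\le N_k<2^{l+1}N\}$, both $N_k$ and $\tN_k$ vary by a factor of at most two. Use \eqref{delta} and \eqref{alike}, and insert \eqref{delta}, \eqref{Y} and $|\zeta-\zeta'|\lesssim\eta$ into \eqref{opposite}. For all pairs of points we obtain
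\begin{equation}\label{blocks}
\big\|\max|\delta_k|\big\|_\ell\lesssim(2^lN)^{-3/4},\qquad \big\|\max|U_k|\big\|_\ell\lesssim(2^lN)^{-5/4},
\end{equation}
where the maxima are over untruncated $k\le\sT$ in $\mathcal I_l$.

By Markov's inequality, the process stops in $\mathcal I_l$ without truncation with probability $\lesssim(2^lN)^{-\ell/8}$. For $\ell\ge4$, truncation has probability $\lesssim\sum_k\theta_kN_k^{-\ell/2}\lesssim N^{1-\ell/2}$. Summing over $l$, and since $\ell$ is arbitrary,
\begin{equation}\label{prob}
\PP(\sT\le n)\lesssim N^{-\ell}\qquad\text{for every }\ell .
\end{equation}

\medskip\noindent\emph{Step 6: the value of $X_k$.} By \eqref{lambda} and \eqref{Xrec},
\[
D_kX_k-X_0=\sum_{j\le k}\big(\lambda_jD_{j-1}X_{j-1}+D_j(d_j+\xi_j)\big).
\]
By \eqref{blocks}, $\|\lambda_j\|_{2\ell}\lesssim\theta_jN_j^{-5/4}$. Also $|X_{j-1}|\le\Lambda_j$, and \eqref{Dk} gives $|D_j|/N_j\lesssim|D_k|/N_k$ for $j\le k$. H\"older's and Burkholder's inequalities, \eqref{quarter} and \eqref{Lambda} now give
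\begin{equation}\label{Xvalue}
\big\|(X_k-X_0/D_k)1_{\{k<\sT\}}\big\|_\ell\lesssim\chi(A)\chi(A')\,N_k^{-5/4}.
\end{equation}

\subsubsection{Gaussian approximation}

Put $\tilde v=K^{1/2}v$ and $\tilde w=K^{1/2}w$. Then $\tilde v^TR_0(\zeta)R_0(\zeta')\tilde w=r_{vw}/n$, and
\[
\sigma_{vw}^2=\chi(\tilde v)^2\chi(\tilde w)^2\Big(\frac1N-\frac1{N_0}\Big).
\]
The weights
\[
\varpi_k=\frac{\theta_k}{N_{k-1}N_k}\Big(\frac1N-\frac1{N_0}\Big)^{-1}
\]
sum to one. If $N_0\ge2N$ then $\varpi_k\le2/N$, and otherwise $\varpi_k\lesssim1/N'$.

On $\Omega=\{\sT=\infty\}$ we have $Z_{vw}(\zeta)=\sum_k\tr TB_k$, where $B_k=P\tilde w\tilde v^TP$ and $T,P$ belong to step $k$. For $k\le\sT$ write
\[
\frac{\tr TB_k}{\sigma_{vw}}=\xi_k+\xi_k^*+d_k,\qquad \xi_k=-\frac{\fb\,(x^TB_kx-\tr B_k)}{\sigma_{vw}},
\]
where $d_k$ is the conditional mean, so that $\xi_k^*$ is a martingale difference. Lemma \ref{onestep}(i),(ii), \eqref{delta} and \eqref{Lambda} give
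\[
\|\xi_k\|_\ell\lesssim\sqrt{\varpi_k},\qquad \|\xi_k^*\|_\ell\lesssim\sqrt{\varpi_k/N},\qquad \|d_k\|_\ell\lesssim\sqrt{\varpi_k\theta_k}\,(N_k^{-3/4}+\epsilon_k).
\]
By Burkholder's inequality, the Cauchy--Schwarz inequality and \eqref{sums},
\[
\Big\|\sum_k\xi_k\Big\|_\ell\lesssim1,\qquad \Big\|\sum_k(\xi_k^*+d_k)\Big\|_\ell\lesssim N^{-1/4}.
\]
With \eqref{prob}, this proves the moment statement. It remains to treat $\sum_k\xi_k$.

Let $\xi_k'$ and $B_k'$ correspond to $(v',w',\zeta')$. By Lemma \ref{quad}, the conditional covariance of the two quadratic forms is
\[
\tr B_kB_k'+\tr B_kB_k'^T+O(\|B_k\|_*\|B_k'\|_*/p).
\]
The two traces add up to
\[
(\tilde v^TPP'\tilde v')(\tilde w^TPP'\tilde w')+(\tilde v^TPP'\tilde w')(\tilde w^TPP'\tilde v').
\]
Use \eqref{Xvalue}, \eqref{prob}, $p\ge N$ and $D_k/D_{k-1}=1+O(1/N)$. We find that $\E(\xi_k\xi_k'\mid x_1,\dots,x_{k-1})$ differs in $L^1$ by $O(\varpi_kN^{-1/4})$ from
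\[
\mathcal V_k=\frac{b_k(\zeta)b_k(\zeta')}{D_{k-1}D_k}\cdot\frac{r_{vv'}r_{ww'}+r_{vw'}r_{wv'}}{n^2\sigma_{vw}\sigma_{v'w'}}=O(\varpi_k).
\]
The first factor is the increment of $D_k^{-1}\sum_{j\le k}b_j(\zeta)b_j(\zeta')$. Hence $\sum_k\mathcal V_k=\Cd/(n\sigma_{vw}\sigma_{v'w'})$.

Expanding $1/D_{k-1}$ and $1/D_k$ in geometric series and applying the Schur product theorem shows that $\mathcal V_k$ is the covariance of a Gaussian field. Replace the vectors of increments $\xi_k$, one at a time, by independent Gaussian vectors with these covariances, and expand $\varphi$ to second order. The total error is at most a constant times
\[
\sum_k\varpi_kN^{-1/4}+\sum_k\varpi_k^{3/2}\lesssim N^{-1/4}+N'^{-1/2}.
\]
This proves Theorem \ref{fixed}.\qed

\subsection{Proof of Theorem \ref{random}}

We may assume that $N''$ is large. Hats denote objects built from the empirical distribution $\hat H$ of the $\tau_j$. We compare them with the unhatted objects at $z$. By Section \ref{prelim}, the same argument applies at every point of $\mathcal S$. Write $a_0=a(z,\bar z)$ and $D_*=D(z,z)$.

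Define holomorphic maps $\Phi:\C^-\to\C^+$ and $h:\C^-\to\C^-$ by
\[
\Phi(t)=\frac1n\tr\Sigma(t\Sigma-zI)^{-1},\qquad h(t)=\int\frac{\tau\,dH(\tau)}{1+\tau\Phi(t)} .
\]
Then $h(b)=b$ and $h'(b)=1-D_*$ has modulus less than one. By the Schwarz lemma, $b$ is the only fixed point of $h$. Likewise $\hat b$ is the only fixed point of $\hat h$.

\subsubsection{Stability of the fixed point}

We claim that
\begin{equation}\label{linear}
t-h(t)=D_*(t-b)\big(1+O(|t-b|/\beta)\big)\qquad\text{for }|t-b|\le\beta/2 .
\end{equation}
The map $u(t)=(t-b)/(t-\bar b)$ sends $\C^-$ onto the unit disc. By the Schwarz lemma, $u(h(t))=u(t)\phi(t)$ with $|\phi|<1$ and $\phi(b)=h'(b)$. Computing $u(t)-u(h(t))$ gives
\[
t-h(t)=(t-b)\,\frac{h(t)-\bar b}{b-\bar b}\,(1-\phi(t)).
\]
Now \eqref{linear} follows from (SP) applied to $h$ and to $1-\phi$, which has positive real part.

Let $\Delta=\hat h-h$. Consider an average of $n$ centered i.i.d.\ variables with second moment $O(a_0)$ and bounded by $O(1/y)$. By Rosenthal's inequality its $L^\ell$ norm is $O(\sqrt{a_0/n})$, because $na_0y^2\ge N''/4\ge1$. By (SP), this applies to $\Delta(t)$ for $|t-b|\le3\beta/4$. It also applies to $y\int b_\tau(\zeta)b_\tau(\zeta')\,d(\hat H-H)$.

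Let $\upsilon$ be the maximum, over the points of $\mathcal S$, of the quantities
\[
\frac1{\beta|D_*|}\sup_{|t-b|\le\beta/2}|\Delta(t)|\qquad\text{and}\qquad\frac1{a_0}\Big|\int b_\tau(\zeta)b_\tau(\zeta')\,d(\hat H-H)\Big| .
\]
Cauchy's formula controls the supremum, and we get $\|\upsilon\|_\ell\lesssim N''^{-1/2}$. We work on the event that $\upsilon$ is below a small constant. Its complement has probability $O(N''^{-\ell})$ for every $\ell$.

By \eqref{linear} and Rouch\'e's theorem on the circle $|t-b|=C\upsilon\beta$, the map $\hat h$ has a fixed point inside that circle. So $|\hat b-b|\lesssim\upsilon\beta$. Inserting $t=\hat b$ in \eqref{linear} and using Cauchy's estimates, we get
\begin{equation}\label{bhat}
\hat b-b=\frac{\Delta(b)}{D_*}+O(\upsilon^2\beta),\qquad \hat D(z,z)=1-h'(\hat b)-\Delta'(\hat b)=D_*(1+O(\upsilon)).
\end{equation}
By (SP), $\hat g=g+O(\upsilon y)$, and each $b_\tau$ and each eigenvalue of $\Pi$ is multiplied by $1+O(\upsilon)$.

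\subsubsection{Comparison of the covariances and conclusion}

At any pair of points, $\hat a-a$, $\hat q-q$ and $\hat{\tilde q}-\tilde q$ are therefore $O(\upsilon)$ times the values of $a,q,\tilde q$ at $(z,\bar z)$. Similarly $\hat r_{vw}-r_{vw}=O(\upsilon\sqrt{r_{vv}r_{ww}}\,)$, with the right side taken at $(z,\bar z)$. Since $N=n\eta y\tilde q/q$ and $|\hat b_\tau|\le1/\hat y$, we obtain
\[
\hat N\asymp N,\qquad \hat L\asymp L,\qquad \hat\sigma\asymp\sigma,\qquad \hat N'\ge n\hat a_0\hat y^2\gtrsim N'' .
\]
For opposite points, \eqref{ward} and $|g(\zeta)-g(\zeta')|\gtrsim y$ give $\hat D=D(1+O(\upsilon))$. For alike points, $|\hat D-D|\lesssim\upsilon$ and $|\hat D|\asymp|D|\asymp|D_*|$, so $|\hat D^{-1}-D^{-1}|\lesssim\upsilon|D_*|^{-2}$. In both cases
\begin{equation}\label{covcomp}
n^{-1}\big|\hat{\mathcal C}^{\rm dir}_{vw,v'w'}-\Cd_{vw,v'w'}\big|\lesssim\upsilon\,\varsigma_{vw}\varsigma_{v'w'} .
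\end{equation}

Split $Z_{vw}=v^T(G-\hat\Pi)w+v^T(\hat\Pi-\Pi)w$. We have $\hat\Pi-\Pi=-(\hat b-b)\hat\Pi\Sigma\Pi$ and $\beta\sqrt{r_{vv}r_{ww}}\le\sqrt{N''}\varsigma_{vw}$. So \eqref{bhat} gives
\begin{equation}\label{radial}
v^T(\hat\Pi-\Pi)w=-\frac{r_{vw}(z,z)}{D_*}\cdot\frac1n\sum_{j=1}^n(b_{\tau_j}-b)+O\big(\upsilon^2\sqrt{N''}\,\varsigma_{vw}\big),
\end{equation}
and the left side is $O(\upsilon\sqrt{N''}\varsigma_{vw})$. Together with Theorem \ref{fixed}, applied conditionally on the radii, this proves the moment statement.

For the Gaussian approximation, condition on the radii and apply Theorem \ref{fixed} to $v^T(G-\hat\Pi)w$. Then use \eqref{covcomp} to replace the resulting Gaussian vector by one with covariance $\Cd/n$, independent of the radii. This costs $O(\upsilon)$. The normalized error in \eqref{radial} has mean $O(N''^{-1/2})$. The main term in \eqref{radial} is a centered i.i.d.\ sum with covariance $\Cr/n$. After normalization, the third absolute moments of its summands add up to $O((na_0y^2)^{-1/2})=O(N''^{-1/2})$. Replacing these summands by Gaussian ones finishes the proof.\qed

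\subsection{Proofs of Theorems \ref{macro} and \ref{meso}}

From now on constants may depend on the sequences in Assumptions (b) and (c). The next lemma is a version, uniform in $n$, of estimates in \cite[Section 3]{CH}. We omit the subscript $n$ where no confusion can arise.

\begin{lem}\label{annulus}
Fix $R>1$. For large $n$ and $z\in\C^+$ with $1/R\le|z|\le R$, the solution for $(\Sigma_n,H_{2n})$ satisfies $|g|+|b|\lesssim1$, and $a,q,\tilde q\asymp1$ at $(z,\bar z)$. Moreover
\[
\eta\lesssim y\asymp\beta,\qquad D(z,\bar z)\asymp\eta/y,\qquad |D(z,z)|\gtrsim y^2+\eta/y,\qquad \Pi\Pi^*\preceq C(I+\Pi\Sigma\Pi^*).
\]
If $\zeta_n\in\C^+$ and $\zeta_n\to\zeta_0\in\C^+\cup\mathcal B$, then $(g_n,b_n)(\zeta_n)\to(g,b)(\zeta_0)$.
\end{lem}

\begin{proof}
Evaluate $a,q,\tilde q$ at $(z,\bar z)$. We have $|g|^2\le c_nq$, $|b|^2\le a$ and $aq<1$, so $|gb|\le\sqrt{c_n}$.

Suppose $|g|\to\infty$ along a sequence of pairs $(n,z)$ with $n\to\infty$. Then $b\to0$. Also $|g|^2a=\int|\tau g/(1+\tau g)|^2dH_{2n}$ stays bounded below, so $q\lesssim|g|^2$. Choose $t_0$ with $H_{1n}((t_0,\infty))\le\varepsilon$ for all $n$, and split $g=c_n\int t(bt-z)^{-1}dH_{1n}$ at $t_0$. The Cauchy--Schwarz inequality gives $|g|\le Ct_0+C\sqrt\varepsilon\,|g|$, which is impossible for small $\varepsilon$. Exchanging the roles of the two measures bounds $b$.

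The integrands of $a,q,\tilde q$ are now bounded below on compact subsets of $(0,\infty)$. So $a,q,\tilde q\gtrsim1$, and $aq<1$ gives $a,q\lesssim1$. For $t$ below a fixed constant, $|bt-z|\ge|z|/2$. This gives the matrix inequality and $\tilde q\lesssim1+q$. The claims on $\beta$, $y$ and $D(z,\bar z)$ follow from \eqref{ward}.

For $f(t,\tau)=b_\tau t/(bt-z)$ we have $c_n\iint f\,dH_{1n}dH_{2n}=bg$. Hence
\[
\Re D(z,z)=D(z,\bar z)+2c_n\iint(\Im f)^2\,dH_{1n}dH_{2n}\ge D(z,\bar z)+\frac2{c_n}(\Im bg)^2 .
\]
Here $\Im bg=y\int\tau|1+\tau g|^{-2}dH_{2n}\gtrsim y$, which proves the bound on $D(z,z)$.

The same inequality shows that $D(\zeta_0,\zeta_0)\ne0$ in the limiting system. So $t-h(t)$, formed at $\zeta_0$, has a simple zero at $b(\zeta_0)\in\C^-$. Near that point the integrands defining $h$ are bounded and continuous. By weak convergence, the maps $h_n$ formed at $\zeta_n$ converge uniformly there to $h$. Hurwitz's theorem and uniqueness of the fixed point give the last assertion.
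\end{proof}

The lemma proves \eqref{sizes}. With Assumption (d), it shows that $a_n,q_n,\tilde q_n$ and $r_{n,v_iv_j}$ converge as their arguments approach points of $\C^+\cup\mathcal B$ or their conjugates.

It also yields a moment bound. We have $y^2+\eta/y\gtrsim\eta^{2/3}$ and $\eta+y^3\gtrsim(\eta y)^{3/4}$. If $\eta y\gtrsim n^{-3/5}$, it follows that $N\gtrsim n^{2/5}$, $N''\gtrsim n^{1/10}$ and $L\lesssim\log n$. Use Theorem \ref{random} with a large $\ell$, and the bound $|Z_{v_iv_j}|\le2/\eta$ on the exceptional event. For $1/R\le|z|\le R$ we obtain
\begin{equation}\label{moment}
\|M_{n,ij}(z)\|_6\lesssim\eta^{-2/3}\big(r_{v_iv_i}r_{v_jv_j}\big)^{1/2}(z,\bar z)+n^{-1}\qquad\text{if }\eta y\gtrsim n^{-3/5}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{macro}]
At $z=\ii$ we have $N\asymp N''\asymp n$, $L\asymp1$ and $p\varsigma^2\lesssim1$. Theorem \ref{random} therefore gives convergence of the finite-dimensional distributions on $\C\setminus\R$.

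For tightness, fix a compact set $\mathcal K'\subset\mathcal Z\setminus\{0\}$. On an event $\Omega_n$ of probability tending to one, $M_{n,ij}$ is holomorphic near $\mathcal K'$ and $|M_{n,ij}|\lesssim\sqrt n$ on $\mathcal K'$. Since $\|\Pi\|\le1/\eta$ and $\|\Sigma\Pi\|\le1/\beta$, we have $r_{v_iv_i}\lesssim\eta^{-2}$. Use \eqref{moment} for $|\Im z|\ge n^{-3/10}$ and the bound $\sqrt n$ otherwise. This gives $\E1_{\Omega_n}|M_{n,ij}(z)|\lesssim|\Im z|^{-3}$ on $\mathcal K'$. Therefore
\[
\E\,1_{\Omega_n}\int_{\mathcal K'}|M_{n,ij}|^{1/6}\,d\text{Area}\lesssim1 .
\]
As $|M_{n,ij}|^{1/6}$ is subharmonic, $M_{n,ij}$ is bounded in probability, uniformly on compact subsets of the interior of $\mathcal K'$. If $0\in\mathcal O$, the maximum principle covers a neighborhood of $0$. Montel's theorem gives tightness. Every limit is holomorphic on $\mathcal Z$, so it is determined by its values off the real axis and is Gaussian.
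\end{proof}

\begin{proof}[Proof of Theorem \ref{meso}]
At $z=E+\ii\eta_n$, Lemma \ref{annulus} gives $y\asymp1$. Hence $N\asymp n\eta_n$, $N''\asymp n$, $L\asymp1$ and $p\eta_n\varsigma^2\lesssim1$. If $n\eta_n\to\infty$, Theorem \ref{random} applies, and it remains to find the limit of $c_n\eta_n(\Cd+\Cr)$.

The kernel $\Cr$ is bounded, and so is $\Cd$ at alike points. These contribute nothing. For $\zeta=E+\eta_n\omega_1$ and $\zeta'=E+\eta_n\bar\omega_2$, \eqref{ward} gives
\[
\frac{c_n\eta_n\,a}{D}\longrightarrow\frac{2\ii}{\omega_1-\bar\omega_2}\cdot\frac{c\,\beta}{\tilde q},
\]
where the right side uses boundary values at $E$. Finally, $\Im\Pi=\beta\,\Pi\Sigma\Pi^*+\eta\,\Pi\Pi^*$ shows that $\mu_{ij}=\beta r_{v_iv_j}$ and $c\Im m(E)=\beta\tilde q$. This gives the stated covariance.

For necessity, $\Im v_1^TGv_1\ge0$ implies $\Im W_{n,11}(\ii)\ge-C\sqrt{n\eta_n}$. Along a subsequence on which $n\eta_n$ is bounded, this variable is bounded below by a constant. It cannot converge to the non-degenerate Gaussian variable $\Im W_{11}(\ii)$.
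\end{proof}

\subsection{Proof of Theorem \ref{donsker}}

We first check \eqref{R}. In Case I, Lemma \ref{annulus} gives $\beta\gtrsim1$ near $I$ for large $n$. Then $|bt-z|\gtrsim1+t$ for all $t\ge0$, so $r_{vv}\lesssim1$. In Case II, $r_{vv}\le C\tilde q/c_n\lesssim1$.

We use Pleijel's inversion formula, which Erd\H os and Schr\"oder \cite{ES} applied in a similar way to Wigner matrices. If $\mu$ is a probability measure on $[0,\infty)$ with Stieltjes transform $s$, then
\begin{equation}\label{pleijel}
\mu([0,x])=\frac1\pi\Im\int_{-1}^{x+\ii\eta}s(z)\,dz-\frac\eta\pi\Re s(x+\ii\eta)+O\big(\eta\Im s(x+\ii\eta)\big).
\end{equation}
For a point mass at $\lambda$, this is the inequality $|\phi-\sin\phi\cos\phi|\le C\sin^2\phi$ with $\phi=\arctan(\eta/|\lambda-x|)$. The general case follows by integration.

Write $M_n=M_{n,11}$. For $x\in I$ let $\eta_x$ be the largest $\eta\le1$ with $\eta\Im g_n(x+\ii\eta)=n^{-3/5}$. Since $\eta\lesssim y\lesssim1$, it exists for large $n$, and $\eta_x\lesssim n^{-3/10}$. By \eqref{R} and Lemma \ref{annulus},
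\[
\Im v^T\Pi_nv=\beta r_{vv}+\eta\|\Pi_nv\|^2\lesssim y
\]
near $I$. Apply \eqref{pleijel} to $F_v^S$ and $F_{n,v}$ at height $\eta_x$. Uniformly on $I$,
\begin{equation}\label{Gn}
\mathbb G_n(x)=\frac1\pi\Im\int_{-1}^{x+\ii\eta_x}M_n(z)\,dz+O\big(\eta_x|M_n(x+\ii\eta_x)|+n^{-1/10}\big).
\end{equation}

Let $M_l^*$ be the supremum of $|M_n(x+\ii\eta)|$ over $x\in I$ and $\eta\in[2^{-l-1},2^{-l}]$ with $\eta\ge\eta_x$. For large $l$, the discs of radius $2^{-l-2}$ around these points lie in $U\cap\C^+$, and their union has area $O(2^{-l})$. By (SP), $\eta y\gtrsim n^{-3/5}$ on these discs. The mean value inequality for $|M_n|^6$, together with \eqref{moment} and \eqref{R}, gives
\[
\E(M_l^*)^6\lesssim2^{2l}\cdot2^{-l}\cdot2^{4l},\qquad\text{and so}\qquad\E\,2^{-l}M_l^*\lesssim2^{-l/6}.
\]
Summing over dyadic scales in \eqref{Gn}, we get
\begin{equation}\label{approx}
\limsup_{n\to\infty}\E\sup_{x\in I}\Big|\mathbb G_n(x)-\frac1\pi\Im\int_{-1}^{x+\ii2^{-l}}M_n(z)\,dz\Big|\lesssim2^{-l/6}.
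\end{equation}

For fixed $l$, the integral in \eqref{approx} converges weakly in $C(I)$ by Theorem \ref{macro} with $\mathcal O=(-\infty,0)$. By Fatou's lemma, the limit field satisfies $\|M_{11}(z)\|_6\lesssim\eta^{-2/3}$ near $I$. The same dyadic argument then shows that the limit defining $\mathbb G$ exists almost surely, uniformly on $I$. So $\mathbb G$ is continuous and Gaussian. Letting $l\to\infty$ in \eqref{approx} proves the theorem.\qed

\section{Auxiliary lemmas}

\begin{lem}\label{quad}
Let $x/\sqrt p$ be uniform on the unit sphere, $B$ a fixed complex matrix, and $\xi$ any complex random variable. For $\ell\ge2$,
\begin{gather*}
\|x^TBx-\tr B\|_\ell\le C_\ell\|B\|_F,\qquad \|x^TBx\|_\ell\le C_\ell\|B\|_*,\qquad \|\E\,\xi xx^T\|\le C\|\xi\|_2,\\
\E(x^TBx-\tr B)xx^T=\frac{p(B+B^T)-2(\tr B)I}{p+2}=O(\|B\|).
\end{gather*}
\end{lem}

\begin{proof}
Let $B_0=B-p^{-1}(\tr B)I$, and write $x=\sqrt p\,\mathbf g/\|\mathbf g\|$ with $\mathbf g$ standard Gaussian. Then $x^TBx-\tr B=\E(\mathbf g^TB_0\mathbf g\mid x)$. The first bound follows from Jensen's inequality and the moment bound for Gaussian quadratic forms, and the second follows from the first. The third follows from the second, applied to matrices of rank one, and the Cauchy--Schwarz inequality. The identity restates $\E x_ix_jx_kx_l=\frac p{p+2}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$.
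\end{proof}

\begin{lem}\label{gron}
Let $V_j=(1+\lambda_j)V_{j-1}+d_j+\xi_j$ be bounded random variables, where $V_0$ is non-random, the $\xi_j$ are martingale differences, and $\sum_j|\lambda_j|\le1/2$ almost surely. For $\ell\ge2$,
\[
\Big\|\max_{j\le k}|V_j|\Big\|_\ell\le2|V_0|+2\sum_{j\le k}\|d_j\|_\ell+C_\ell\Big(\sum_{j\le k}\|\xi_j\|_\ell^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Summing the recursion gives
\[
\max_{j\le k}|V_j|\le|V_0|+\frac12\max_{j\le k}|V_j|+\sum_{j\le k}|d_j|+\max_{j\le k}\Big|\sum_{i\le j}\xi_i\Big| .
\]
Now apply the inequalities of Doob, Burkholder and Minkowski.
\end{proof}

\end{document}
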